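\documentclass{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\p{\mathfrak p}
\def\GL{\operatorname{GL}}
\def\Gal{\operatorname{Gal}}
\def\li{\operatorname{li}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\N{\operatorname{N}}

\begin{document}

\title{Power-free orders of the reductions of a non-CM elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication. For an integer $k \geq 2$, let $\pi_{E,k}(x)$ count the primes $p \leq x$ of good reduction for which $|E(\F_p)|$ is $k$-free, and let $C_{E,k}$ be the density predicted by the division fields of $E$. Assuming only the Generalized Riemann Hypothesis for Dedekind zeta functions, we prove that $\pi_{E,k}(x) = C_{E,k} \li x + O(x^{23/24+\varepsilon})$ for every $k \geq 4$. For $k=3$, we prove that the lower density is at least $0.88\, C_{E,3}$. In particular, $|E(\F_p)|$ is cube-free for a positive proportion of primes unless a congruence prevents it. Towards the case $k=2$, which remains open, we prove that $|E(\F_p)|$ is squarefree apart from at most one large prime factor for a set of primes of lower density at least $0.88\, C_{E,2}$.
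\end{abstract}

\maketitle

\section{Introduction}

A basic open question about the reductions of an elliptic curve over $\Q$, studied by A.C. Cojocaru in \cite{Co02}, asks how often the group of points has squarefree order. It sits between Serre's cyclicity problem and Koblitz's conjecture on prime orders. As for the values of a polynomial, it is the hardest member of a sequence of questions, one for each $k \geq 2$, about freedom from $k$-th powers. In this article we study these questions for curves without complex multiplication.

Let $E/\Q$ be such a curve, of conductor $N_E$. For a prime $p \nmid N_E$, write
$$
n_p := |E(\F_p)| = p+1-a_p .
$$
An integer is \emph{$k$-free} if it is not divisible by the $k$-th power of any prime. Our object of study is
$$
\pi_{E,k}(x) := \#\{p \leq x : p \nmid N_E,\ n_p \text{ is $k$-free}\}.
$$
For $n \geq 1$, view $G(n) := \Gal(\Q(E[n])/\Q)$ as a subgroup of $\GL_2(\Z/n\Z)$, and set
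$$
\delta(n) := \frac{\#\{g \in G(n) : \det(I-g) \equiv 0 \pmod n\}}{|G(n)|},
\qquad
C_{E,k} := \sum_{d \geq 1} \mu(d)\, \delta(d^k).
$$
The number $\delta(n)$ is the density of the primes with $n \mid n_p$, and the series converges absolutely. One therefore expects that, as $x \to \infty$,
\begin{equation}\label{conj}
\pi_{E,k}(x) = (C_{E,k}+o(1))\, \pi(x).
\end{equation}

For $k=2$, formula (\ref{conj}) is a case of a conjecture stated by S. Akhtari, C. David, H. Hahn, and L. Thompson \cite[Conjecture 2.2]{AkDaHaTh13}, who proved the upper bound contained in it. It holds on average over all curves, by work of E.-U. Gekeler \cite{Ge08}, and its analogue for curves with complex multiplication is a theorem of Cojocaru \cite{Co08}. For an individual non-CM curve, Cojocaru \cite{Co02} derived it from three hypotheses: the Generalized Riemann Hypothesis (GRH), Artin's Holomorphy Conjecture, and a Pair Correlation Conjecture for Artin $L$-functions.

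For $k \geq 3$, we know of no treatment of (\ref{conj}) in the literature. Under GRH, the effective Chebotarev Density Theorem in the division fields, combined directly with Hasse's bound, is enough when $k \geq 9$. We reach every $k \geq 4$, with a power saving.

\begin{theorem}\label{thm1}
Let $E/\Q$ be an elliptic curve without complex multiplication and let $k \geq 4$. Assume GRH for Dedekind zeta functions. Then, for every $\varepsilon>0$,
$$
\pi_{E,k}(x) = C_{E,k} \li x + O_{E,k,\varepsilon}\left(x^{\frac{23}{24}+\varepsilon}\right).
$$
\end{theorem}

For cubes we do not obtain the asymptotic formula, but we come within the factor
$$
\kappa := 1-\log \tfrac98 = 0.8822\ldots
$$
of it.

\begin{theorem}\label{thm2}
Let $E/\Q$ be an elliptic curve without complex multiplication. Assume GRH for Dedekind zeta functions. Then
$$
\kappa\, C_{E,3} \leq \liminf_{x \to \infty} \frac{\pi_{E,3}(x)}{\pi(x)}
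\leq \limsup_{x \to \infty} \frac{\pi_{E,3}(x)}{\pi(x)} \leq C_{E,3}.
$$
\end{theorem}

This settles the qualitative form of the problem for cubes. To state it, fix an even integer $m_E$ such that the image of $\Gal(\overline{\Q}/\Q)$ in $\GL_2(\widehat{\Z})$ is the full inverse image of $G(m_E)$. Such an integer exists by J-P. Serre's Open Image Theorem \cite{Se72}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm2}, suppose that $n_p$ is cube-free for one prime $p \nmid m_E N_E$. Then $n_p$ is cube-free for a set of primes of positive lower density.
\end{corollary}

We do not prove (\ref{conj}) for $k=2$. What we can show is that, for a positive proportion of primes, a single large prime factor is the only possible obstacle.

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm2}, let $\pi_E^*(x)$ be the number of primes $p \leq x$, $p \nmid N_E$, for which $n_p$ is either squarefree or the product of a squarefree integer and one prime exceeding $p^{3/16}$. Then
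$$
\liminf_{x \to \infty} \frac{\pi_E^*(x)}{\pi(x)} \geq \kappa\, C_{E,2}.
$$
\end{theorem}

In each case, the task is to show that $\ell^k \mid n_p$ is a rare event when the prime $\ell$ is large. We do this in two ways, both of which replace a division field by a much smaller subfield.

For $\ell < x^{1/6-\varepsilon}$, we count the embeddings of a group of order $\ell^2$ into $E(\F_p)$. These correspond to primes of degree one in fields generated by torsion points. The correspondence is standard; see, for instance, \cite{ChKu12}. It bounds the number of $p \leq x$ with $n \mid n_p$ with an error term of size about $n x^{1/2}$. For comparison, the asymptotic formula of C. David and J. Wu \cite{DaWu12} for squarefree $n$ has an error term of size about $n^{3/2}x^{1/2}$.

For larger $\ell$, we use only the fact that $n_p$ lies in a sparse set. This leads to counting pairs of primes with $n_p = n_{p'}$, the \emph{elliptic twins} of E. Kowalski \cite{Ko06}. We weaken this equality to a congruence modulo an auxiliary prime $q$ that splits in both Frobenius fields, so that both Frobenius classes meet a Borel subgroup. The congruence is then detected by Hecke characters of a field of degree $q+1$, while the closeness of $p$ and $p'$ is detected by the twists $p^{it}$. The passage to a Borel subgroup and the averaging over $q$ are due to M.R. Murty, V.K. Murty, and N. Saradha \cite{MuMuSa88}. The version of the averaging for several quadratic fields at once is due to A.C. Cojocaru and T. Wang \cite[Lemma 9]{CoWa22}.

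For $k \geq 4$ the two ranges of $\ell$ overlap. For $k=3$ they leave the interval from $x^{1/6}$ to $x^{3/16}$, which accounts for the constant $\log \frac98$.

Proofs of GRH for all number fields have been announced very recently; see \cite{ERH26}. We have not verified them and keep GRH as an explicit hypothesis. No other hypothesis is used.

\bigskip
\noindent
{\bf General notation.}

$\bullet$ The letters $p$, $p'$, $q$, $\ell$ stand for rational primes, and $p$, $p'$ are of good reduction whenever $E$ is involved. As usual, $\pi(x)$ counts the primes up to $x$ and $\li x = \int_2^x dt/\log t$.

$\bullet$ The symbols $O$ and $\ll$ have their usual meaning. Subscripts indicate what the implied constants may depend on.

$\bullet$ For a number field $F$, we write $d_F$ for its discriminant and $\N\mathfrak a$ for the absolute norm of an ideal $\mathfrak a$.

$\bullet$ For $n \geq 1$, we put
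$$
\pi_E(x;n) := \#\{p \leq x : p \nmid N_E,\ n \mid n_p\}.
$$

\section{The Chebotarev Density Theorem}

Let $L/K$ be a Galois extension of number fields with group $G$, and let $\mathcal C \subseteq G$ be stable under conjugation. Let $\pi_{\mathcal C}(x,L/K)$ be the number of prime ideals of $K$ of norm at most $x$ that are unramified in $L$ and have Frobenius class contained in $\mathcal C$.

\begin{theorem}[{\cite{LaOd77}, \cite[Th\'eor\`eme 4]{Se81}}]\label{cheb}
Assume GRH for $L$. Then, for $x \geq 2$, with an absolute implied constant,
$$
\pi_{\mathcal C}(x,L/K) = \frac{|\mathcal C|}{|G|}\li x
+ O\left(\frac{|\mathcal C|}{|G|}\, x^{\frac12}\left(\log|d_L| + [L:\Q]\log x\right)\right).
$$
\end{theorem}

The case $L=K$ is the Prime Ideal Theorem. We also need two standard facts. Suppose that $L/\Q$ is Galois with group $G$ and is unramified at the primes not dividing $M$. Let $H \leq G$ and $F = L^H$.

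First, since $d_F^{[L:F]}$ divides $d_L$, \cite[Proposition 6]{Se81} gives
\begin{equation}\label{disc}
\log|d_F| \leq [F:\Q]\log\left(M[L:\Q]\right).
\end{equation}

Second, let $p \nmid M$ and let $\sigma \in G$ be a Frobenius element at $p$. There is a bijection
\begin{equation}\label{cosets}
\{\tau H \in G/H : \sigma\tau H = \tau H\} \longleftrightarrow \{\text{primes $\p$ of $F$ with } \N\p = p\},
\end{equation}
and the prime attached to $\tau H$ has $\tau^{-1}\sigma\tau$ as a Frobenius element in $H = \Gal(L/F)$.

For abelian extensions we use the following twisted estimate, which is uniform in the degree.

\begin{proposition}\label{twisted}
Let $L/F$ be an abelian extension of number fields, and let $M \geq 1$ be divisible by every prime that ramifies in $L/\Q$. Let $\chi$ be a character of $\Gal(L/F)$ of conductor $\mathfrak f_\chi$, and put $A_\chi := |d_F|\N\mathfrak f_\chi$. Let $e_\chi$ be $1$ if $\chi$ is trivial and $0$ otherwise. Assume GRH for $L$. Then, for $x \geq e^4$ and $t \in \R$,
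$$
\sum_{p \nmid M}\ \sum_{\N\p = p} \chi(\p)\,(\log p)\, e^{-p/x} p^{-it}
= e_\chi \Gamma(1-it)x^{1-it}
+ O\Big(x^{\frac12}(\log x)\big(\log A_\chi + [F:\Q]\log(M(|t|+2))\big)\Big),
$$
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $\nu := [F:\Q]$ and $\mathcal L(v) := \log A_\chi + \nu\log(|v|+2)$. By \cite[Lemmas 5.4 and 5.6]{LaOd77}, the Hecke $L$-function $L(s,\chi)$ has $O(\mathcal L(v))$ non-trivial zeros $\rho$ with $|\Im\rho - v| \leq 1$, and, for $s = u+iv$ with $\frac12 \leq u \leq 2$,
$$
\frac{L'}{L}(s,\chi) + \frac{e_\chi}{s-1} = \sum_{|\Im\rho - v| \leq 1}\frac1{s-\rho} + O(\mathcal L(v)).
$$
Every such $\rho$ is a zero of $\zeta_L$, so $\Re\rho = \frac12$. Hence the right-hand side is $O(\mathcal L(v)\log x)$ when $u \geq u_0 := \frac12 + \frac1{\log x}$. Note that $u_0 \leq \frac34$.

By Mellin inversion,
$$
\sum_{\p}\sum_{j \geq 1}\chi(\p)^j(\log\N\p)\,e^{-\N\p^j/x}\,\N\p^{-ijt}
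= -\frac1{2\pi i}\int_{\Re s = 2}\frac{L'}{L}(s+it,\chi)\,\Gamma(s)\,x^s\,ds.
$$
We move the contour to $\Re s = u_0$. The only possible pole is at $s = 1-it$, and it contributes $e_\chi\Gamma(1-it)x^{1-it}$. Since $\Gamma$ decays exponentially on vertical lines, the new integral is $O(x^{1/2}(\log x)\mathcal L(t))$.

Finally, $\sum_{\p \mid p}\log\N\p \leq \nu\log p$. Thus the terms in which $\N\p^j$ is not a prime contribute at most
$$
\nu\sum_p\sum_{f \geq 2}(\log p)\,e^{-p^f/x} \ll \nu x^{\frac12},
$$
and those in which it is a prime dividing $M$ contribute at most $\nu\log M$.
\end{proof}

\section{Auxiliary primes that split in two Frobenius fields}

Define
$$
\mathcal W(x) := \left\{(p,p') : \tfrac x2 < p,p' \leq x,\ n_p = n_{p'}\right\}.
$$
For a prime $q$, let $\mathcal W(x,q)$ be the set of pairs in $\mathcal W(x)$ such that $q \nmid pp'$ and both $a_p^2-4p$ and $a_{p'}^2-4p'$ are squares modulo $q$. The next lemma is the analogue for pairs of \cite[Lemma 4.4]{MuMuSa88} and \cite[Lemma 9]{CoWa22}.

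\begin{lemma}\label{max}
Assume GRH and put $y := x^{1/8}/\log x$. If $x$ is sufficiently large, then
$$
|\mathcal W(x)| \leq 10\max_{y < q \leq 2y}|\mathcal W(x,q)|.
$$
\end{lemma}

\begin{proof}
Let $(p,p') \in \mathcal W(x)$. By Hasse's bound, $\Delta := a_p^2-4p$ and $\Delta' := a_{p'}^2-4p'$ are non-zero and of absolute value at most $4x$. The field $L := \Q(\sqrt\Delta,\sqrt{\Delta'})$ has degree at most $4$, and $\log|d_L| \ll \log x$ by (\ref{disc}). By Theorem \ref{cheb}, the number of primes $q \in (y,2y]$ that split completely in $L$ is at least
$$
\tfrac14\left(\li(2y)-\li y\right) - O\left(y^{\frac12}\log x\right) \geq \frac{y}{5\log y},
$$
uniformly in the pair. Each such $q$ is less than $x/2$, so the pair belongs to $\mathcal W(x,q)$. Summing over the pairs, we get
$$
\frac{y}{5\log y}\,|\mathcal W(x)| \leq \sum_{y < q \leq 2y}|\mathcal W(x,q)|.
$$
The last sum has at most $2y/\log y$ terms.
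\end{proof}

\section{The groups $G(n)$ and their actions on torsion points}

The field $\Q(E[n])$ is unramified at the primes $p \nmid nN_E$. For such $p$, a Frobenius element $\sigma_p \in G(n)$ has characteristic polynomial $X^2-a_pX+p$ modulo $n$. In particular,
\begin{equation}\label{order}
n_p \equiv \det(I-\sigma_p) \pmod n.
\end{equation}
Moreover, reduction identifies the subgroup of $E[n]$ fixed by $\sigma_p$ with $E(\F_p)[n]$. Since $|G(n)| \leq n^4$, inequality (\ref{disc}) shows that
\begin{equation}\label{discE}
\log|d_F| \leq [F:\Q]\log(n^5N_E) \qquad \text{for every subfield } F \subseteq \Q(E[n]).
\end{equation}

Let $i_E$ be the index of the image of $\Gal(\overline{\Q}/\Q)$ in $\GL_2(\widehat\Z)$. Then $G(n)$ has index at most $i_E$ in $\GL_2(\Z/n\Z)$ for every $n$. By the definition of $m_E$,
\begin{equation}\label{product}
G(m\ell^j) = G(m)\times\GL_2(\Z/\ell^j\Z) \qquad \text{if } \ell \nmid m\,m_E.
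\end{equation}

\begin{lemma}\label{orbits}
Let $e \mid f$ be positive integers, and let $X_{e,f}$ be the set of injective homomorphisms
$$
\Z/e\Z\times\Z/f\Z \longrightarrow E[f].
$$
Then $|X_{e,f}| \leq (ef)^2$, and $G(f)$ has at most $i_E$ orbits on $X_{e,f}$.
\end{lemma}

\begin{proof}
A homomorphism is given by a pair $(P,Q) \in E[e]\times E[f]$, which proves the first assertion. For the second, it is enough to show that $\GL_2(\Z/f\Z)$ acts transitively.

If the homomorphism is injective, then $Q$ has order $f$ and so belongs to a basis $(Q',Q)$ of $E[f]$. Write $P = \frac fe(uQ'+vQ)$, with $u$, $v$ determined modulo $e$. If a prime $\ell$ divided both $u$ and $e$, then $\frac e\ell P$ would lie in $\langle Q\rangle$, contrary to injectivity. So $u$ is a unit modulo $e$, and we may choose it to be a unit modulo $f$. Then $R := uQ'+vQ$ and $Q$ form a basis of $E[f]$, and $(P,Q) = (\frac feR,Q)$. As $\GL_2(\Z/f\Z)$ permutes the bases transitively, the lemma follows.
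\end{proof}

Now let $q \nmid m_E$ be a prime. Then $q$ is odd and $G(q) = \GL_2(\F_q)$. Let $B$ be the subgroup of upper triangular matrices, and let $U \leq B$ be the subgroup of matrices with both diagonal entries equal to $1$. The diagonal identifies $B/U$ with $T := \F_q^\times\times\F_q^\times$. Put
$$
F_q := \Q(E[q])^B, \qquad L_q := \Q(E[q])^U.
$$
Then $[F_q:\Q] = q+1$, and $L_q/F_q$ is abelian with group $T$. Define
$$
h : T \longrightarrow \F_q, \qquad h(\lambda_1,\lambda_2) := (1-\lambda_1)(1-\lambda_2).
$$
For $p \nmid qN_E$ and $g \in T$, let $r(p,g)$ be the number of primes of $F_q$ of norm $p$ whose Artin symbol in $L_q/F_q$ is $g$.

\begin{lemma}\label{borel}
Let $q \nmid m_E$ and $p \nmid qN_E$.
\begin{enumerate}
\item[(i)] If $r(p,g) > 0$, then $n_p \equiv h(g) \pmod q$.
\item[(ii)] If $a_p^2-4p$ is a square modulo $q$, then $r(p,g) > 0$ for some $g \in T$.
\item[(iii)] Every fibre of $h$ has at most $2(q-1)$ elements.
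\item[(iv)] Every character $\chi$ of $\Gal(L_q/F_q)$ satisfies $\log A_\chi \ll_E q\log q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{cosets}), $\sigma_p$ is conjugate to an element of $B$ with diagonal $g$. Now apply (\ref{order}).

(ii) The characteristic polynomial of $\sigma_p$ has a root in $\F_q$. Hence $\sigma_p$ stabilizes a line of $E[q]$, that is, it fixes a coset of $B$. Now apply (\ref{cosets}).

(iii) On the fibre over $c \neq 0$, the entry $\lambda_1$ determines $\lambda_2$. On the fibre over $0$, one of the two entries equals $1$.

(iv) The character $\chi$ has order dividing $q-1$ and is unramified away from $qN_E$. Let $\mathfrak l$ be a prime of $F_q$ above $\ell \mid qN_E$, with absolute ramification index $e$. In the completion at $\mathfrak l$, every unit congruent to $1$ modulo $\mathfrak l^{e(v_\ell(q-1)+2)}$ is a $(q-1)$-th power, as one sees with the $\ell$-adic logarithm and exponential. By local class field theory, $\mathfrak f_\chi$ therefore divides $(q-1)(qN_E)^2$. Hence
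$$
\log\N\mathfrak f_\chi \leq (q+1)\log(q^3N_E^2).
$$
Together with (\ref{discE}), this gives the bound.
\end{proof}

\section{Upper bounds for the distribution of the orders $n_p$}

From now on we assume GRH for Dedekind zeta functions.

\subsection{Orders with a prescribed divisor}

\begin{proposition}\label{divisor}
For $x \geq 2$, $1 \leq n \leq x$, and $\varepsilon > 0$,
$$
\pi_E(x;n) \ll_{E,\varepsilon} n^\varepsilon\left(\frac{x}{n\log x} + n\,x^{\frac12}\log x\right).
$$
\end{proposition}

\begin{proof}
The primes dividing $n$ may be ignored. Let $p \nmid nN_E$ and suppose that $n \mid n_p$. The abelian group $E(\F_p)$ has a subgroup of order $n$. This subgroup needs at most two generators, so it is isomorphic to $\Z/e\Z\times\Z/f\Z$ for some $e \mid f$ with $ef = n$. It has at least $\varphi(e)\varphi(f)$ automorphisms. Hence $\sigma_p$ fixes at least $\varphi(e)\varphi(f)$ elements of $X_{e,f}$.

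Let $\mathcal O$ be an orbit of $G(f)$ on $X_{e,f}$, and let $F \subseteq \Q(E[f])$ be the fixed field of the stabilizer of one of its elements. Then $[F:\Q] = |\mathcal O|$. By (\ref{cosets}), the fixed points of $\sigma_p$ in $\mathcal O$ correspond to the primes of $F$ of norm $p$. Theorem \ref{cheb} with $L=K=F$, together with (\ref{discE}), gives
$$
\sum_{\substack{p \leq x\\ p \nmid nN_E}}\#\{\xi \in \mathcal O : \sigma_p\xi = \xi\}
\leq \li x + O_E\left(|\mathcal O|\,x^{\frac12}\log x\right).
$$
Summing over the orbits and using Lemma \ref{orbits}, we obtain
$$
\pi_E(x;n) \ll_E \sum_{\substack{ef = n\\ e \mid f}}\frac{\li x + n^2x^{\frac12}\log x}{\varphi(e)\varphi(f)}.
$$
The sum has $O_\varepsilon(n^{\varepsilon/2})$ terms, and $\varphi(e)\varphi(f) \gg_\varepsilon n^{1-\varepsilon/2}$.
\end{proof}

For a prime divisor we need the correct leading constant, in the presence of a further Frobenius condition.

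\begin{proposition}\label{sharp}
Let $m \geq 1$, let $\mathcal D \subseteq G(m)$ be stable under conjugation, and let $\ell \leq x$ be a prime with $\ell \nmid m\,m_E$. Then
$$
\#\{p \leq x : p \nmid mN_E,\ \sigma_p \in \mathcal D,\ \ell \mid n_p\}
\leq \frac{|\mathcal D|}{|G(m)|}\cdot\frac{\li x}{\ell-1} + O_{E,m}\left(\ell\,x^{\frac12}\log x\right).
$$
\end{proposition}

\begin{proof}
Let $P \in E[\ell]$ be non-zero, and put $F := \Q(P)$ and $L := F(E[m])$. By (\ref{product}), the $\ell^2-1$ non-zero points of $E[\ell]$ are conjugate, and restriction identifies $\Gal(L/F)$ with $G(m)$.

Let $p \neq \ell$ be counted on the left. Then Frobenius fixes at least $\ell-1$ non-zero points of $E[\ell]$. By (\ref{cosets}), the field $F$ has at least $\ell-1$ primes of norm $p$, and the Frobenius class of each of them in $L/F$ lies in $\mathcal D$. So the left-hand side is at most
$$
1 + \frac{\pi_{\mathcal D}(x,L/F)}{\ell-1}.
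$$
Since $[L:\Q] \leq \ell^2m^4$ and $L \subseteq \Q(E[m\ell])$, the result follows from Theorem \ref{cheb} and (\ref{discE}).
\end{proof}

\subsection{Orders in a sparse set}

Hasse's bound alone gives $|\mathcal W(x)| \ll x^{3/2}$. To improve on this, we detect the closeness of $p$ and $p'$ by a mean square of Dirichlet series, in the manner of P.X. Gallagher's lemma \cite{Ga70}.

\begin{proposition}\label{twins}
For $x \geq 2$, we have $|\mathcal W(x)| \ll_E x^{11/8}$.
\end{proposition}

\begin{proof}
We may assume that $x$ is large. Let $y := x^{1/8}/\log x$ and let $q \in (y,2y]$ be a prime, so that $q \nmid m_EN_E$. By Lemma \ref{max}, it suffices to bound $|\mathcal W(x,q)|$.

Put $w(p) := (\log p)\,e^{-p/x}$. For $g \in T$, a character $\chi$ of $T$, and $t \in \R$, define
$$
R_g(t) := \sum_{p \nmid qN_E}r(p,g)\,w(p)\,p^{-it},
\qquad
S_\chi(t) := \sum_{g \in T}\chi(g)R_g(t).
$$
Then $S_\chi(t)$ is the sum in Proposition \ref{twisted} for the extension $L_q/F_q$ and $M = qN_E$. By that proposition and part (iv) of Lemma \ref{borel},
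\begin{equation}\label{Schi}
S_\chi(t) \ll_E e_\chi\,x\,|\Gamma(1-it)| + q\,x^{\frac12}(\log x)\log\left(x(|t|+2)\right).
\end{equation}

Let $d\gamma(t) := (2\pi x)^{-1/2}e^{-t^2/(2x)}\,dt$. This is a probability measure on $\R$, and
$$
\int_\R e^{itu}\,d\gamma(t) = e^{-xu^2/2}.
$$
Expanding the squares, we find that
\begin{align*}
J &:= \sum_{c \in \F_q}\int_\R\bigg|\sum_{h(g) = c}R_g(t)\bigg|^2 d\gamma(t)\\
&\phantom{:}= \sum_{p,p' \nmid qN_E}w(p)\,w(p')\exp\left(-\frac x2\log^2\frac p{p'}\right)
\sum_{h(g) = h(g')}r(p,g)\,r(p',g').
\end{align*}
All terms in the last expression are non-negative.

Suppose that $(p,p') \in \mathcal W(x,q)$. By parts (i) and (ii) of Lemma \ref{borel}, the innermost sum is at least $1$. The equality $n_p = n_{p'}$ gives
$$
|p-p'| = |a_p-a_{p'}| \leq 4x^{\frac12}.
$$
Hence $|\log(p/p')| \leq 8x^{-1/2}$, and the exponential factor is at least $e^{-32}$. Also $w(p)w(p') \gg (\log x)^2$. Therefore
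\begin{equation}\label{lowerJ}
|\mathcal W(x,q)| \ll \frac J{(\log x)^2}.
\end{equation}

In the other direction, we apply the Cauchy--Schwarz inequality on each fibre of $h$, using part (iii) of Lemma \ref{borel}, and then Parseval's identity on $T$. This gives
$$
\sum_{c \in \F_q}\bigg|\sum_{h(g) = c}R_g(t)\bigg|^2
\leq 2(q-1)\sum_{g \in T}|R_g(t)|^2
= \frac2{q-1}\sum_\chi|S_\chi(t)|^2.
$$
There are $(q-1)^2$ characters $\chi$. Moreover,
$$
\int_\R|\Gamma(1-it)|^2\,d\gamma(t) \ll x^{-\frac12},
\qquad
\int_\R\log^2\left(x(|t|+2)\right)d\gamma(t) \ll (\log x)^2.
$$
Thus (\ref{Schi}) yields
$$
J \ll_E \frac{x^{\frac32}}q + q^3x(\log x)^4.
$$
Since $y < q \leq 2y$, both terms are $O(x^{11/8}\log x)$. The proposition now follows from (\ref{lowerJ}).
\end{proof}

\begin{corollary}\label{sparse}
For every finite set $\mathcal N$ of integers and every $x \geq 2$,
$$
\#\{p \leq x : p \nmid N_E,\ n_p \in \mathcal N\} \ll_E |\mathcal N|^{\frac12}\,x^{\frac{11}{16}}.
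$$
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality, the primes in $(x/2,x]$ contribute at most $|\mathcal N|^{1/2}|\mathcal W(x)|^{1/2}$. Apply Proposition \ref{twins}, replace $x$ by $x/2^j$, and sum over $j \geq 0$.
\end{proof}

\section{Proofs of the main results}

\subsection{The constant $C_{E,k}$}

By (\ref{order}) and the Chebotarev Density Theorem, $\pi_E(x;n)/\pi(x) \to \delta(n)$. Letting $x \to \infty$ in Proposition \ref{divisor}, we get
\begin{equation}\label{delta}
\delta(n) \ll_{E,\varepsilon} n^{-1+\varepsilon}.
\end{equation}
So the series defining $C_{E,k}$ converges absolutely for $k \geq 2$.

For $z \geq m_E$, let $P(z)$ be the product of the primes up to $z$, and put
$$
\mathcal D_k(z) := \left\{g \in G(P(z)^k) : \det(I-g) \not\equiv 0 \pmod{\ell^k} \text{ for all } \ell \leq z\right\}.
$$
By inclusion--exclusion,
\begin{equation}\label{cz}
c_k(z) := \frac{|\mathcal D_k(z)|}{|G(P(z)^k)|} = \sum_{d \mid P(z)}\mu(d)\,\delta(d^k) \longrightarrow C_{E,k}
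\qquad (z \to \infty).
\end{equation}
If $n_p$ is $k$-free and $p \nmid P(z)N_E$, then $\sigma_p \in \mathcal D_k(z)$. Consequently,
\begin{equation}\label{upper}
\limsup_{x \to \infty}\frac{\pi_{E,k}(x)}{\pi(x)} \leq C_{E,k}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

In this subsection the implied constants depend on $E$, $k$, and $\varepsilon$. We start from the identity
$$
\pi_{E,k}(x) = \sum_{d \geq 1}\mu(d)\,\pi_E(x;d^k).
$$
Put $D := x^{1/(10k)}$ and $Y := x^{11/72}$. We split the sum at $D$ and at $Y$.

\medskip
\emph{The range $d \leq D$.} Here $n := d^k \leq x^{1/10}$. Theorem \ref{cheb} for $\Q(E[n])/\Q$, together with (\ref{order}) and (\ref{discE}), gives
$$
\pi_E(x;n) = \delta(n)\li x + O\left(n^4x^{\frac12}\log x\right).
$$
Since $k \geq 4$, we have $D \leq x^{1/40}$ and $D^{k-1} \geq x^{3/40}$. Completing the series by means of (\ref{delta}), we obtain
$$
\sum_{d \leq D}\mu(d)\,\pi_E(x;d^k)
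= C_{E,k}\li x + O\left(\frac{x^{1+\varepsilon}}{D^{k-1}} + D\,x^{\frac9{10}}\log x\right)
= C_{E,k}\li x + O\left(x^{\frac{37}{40}+\varepsilon}\right).
$$

\medskip
\emph{The range $D < d \leq Y$.} For any divisor $n \leq x$ of $d^k$, Proposition \ref{divisor} gives
$$
\pi_E(x;d^k) \leq \pi_E(x;n) \ll x^\varepsilon\left(\frac xn + n\,x^{\frac12}\right).
$$
We choose $n$ according to the size of $d$.
\begin{itemize}
\item If $D < d \leq x^{1/(4k)}$, take $n = d^k$. These $d$ contribute
$$
\ll x^{1+\varepsilon}D^{1-k} + x^{\frac1{16}+\frac34+\varepsilon} \ll x^{\frac{37}{40}+\varepsilon}.
$$
\item If $x^{1/(4k)} < d \leq x^{1/12}$, take for $n$ the largest power of $d$ not exceeding $x^{1/4}$. Then $n \mid d^k$ and $n > x^{1/6}$. These $d$ contribute
$$
\ll x^{\frac1{12}}\cdot x^{\frac56+\varepsilon} = x^{\frac{11}{12}+\varepsilon}.
$$
\item If $x^{1/12} < d \leq Y$, take $n = d^2$. These $d$ contribute
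$$
\ll x^{\frac{11}{12}+\varepsilon} + Y^3x^{\frac12+\varepsilon} \ll x^{\frac{23}{24}+\varepsilon}.
$$
\end{itemize}

\medskip
\emph{The range $d > Y$.} By Hasse's bound, $n_p \leq 3x$ for $p \leq x$. Let $\mathcal N$ be the set of positive integers up to $3x$ that are divisible by $d^k$ for some $d > Y$. Then $|\mathcal N| \ll x/Y^3$. Each $n_p$ has $O(x^\varepsilon)$ divisors, so Corollary \ref{sparse} gives
$$
\sum_{d > Y}\pi_E(x;d^k)
\ll x^\varepsilon\,\#\{p \leq x : n_p \in \mathcal N\}
\ll x^{\frac{19}{16}+\varepsilon}\,Y^{-\frac32}
= x^{\frac{23}{24}+\varepsilon}.
$$

Adding the three ranges proves Theorem \ref{thm1}. \qed

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

The upper bound in Theorem \ref{thm2} is (\ref{upper}). We prove the two lower bounds together, taking $k=3$ for Theorem \ref{thm2} and $k=2$ for Theorem \ref{thm3}.

Fix $0 < \varepsilon < 1/100$ and $z \geq m_E$. Put
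$$
y_1 := x^{\frac16-\varepsilon}, \qquad y_2 := x^{\frac3{16}+\varepsilon},
$$
and let $x$ be so large that $y_1 > z$. Let $\mathcal S$ be the set of primes $p \leq x$ with $p \nmid P(z)N_E$ and $\sigma_p \in \mathcal D_k(z)$. As $x \to \infty$,
$$
|\mathcal S| = (c_k(z)+o(1))\,\pi(x).
$$
We remove three subsets from $\mathcal S$.

Let $\mathcal S_1$ consist of the $p \in \mathcal S$ such that $\ell^2 \mid n_p$ for some prime $\ell \in (z,y_1]$. By Proposition \ref{divisor},
\begin{equation}\label{S1}
|\mathcal S_1| \ll_{E,\varepsilon}\sum_{z < \ell \leq y_1}\ell^\varepsilon\left(\frac x{\ell^2\log x} + \ell^2x^{\frac12}\log x\right)
\ll \frac{\pi(x)}{z^{1/2}} + x^{1-2\varepsilon}\log x.
\end{equation}
The implied constant does not depend on $z$.

Let $\mathcal S_2$ consist of the $p \in \mathcal S$ such that $n_p$ has a prime factor in $(y_1,y_2]$. By Proposition \ref{sharp} with $m = P(z)^k$, and by Mertens' theorem,
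\begin{equation}\label{S2}
|\mathcal S_2| \leq c_k(z)\li x\sum_{y_1 < \ell \leq y_2}\frac1{\ell-1} + O_{E,z}\left(y_2^2\,x^{\frac12}\log x\right)
= \left(c_k(z)\log\frac{\frac3{16}+\varepsilon}{\frac16-\varepsilon} + o(1)\right)\pi(x).
\end{equation}

Let $\mathcal N$ be the set of positive integers up to $3x$ that are divisible by $d^3$ for some $d > y_2$ or by $d^2$ for some $d > y_2^2$. Then
$$
|\mathcal N| \ll \frac{x}{y_2^2} = x^{\frac58-2\varepsilon}.
$$
Let $\mathcal S_3$ consist of the $p \in \mathcal S$ with $n_p \in \mathcal N$. By Corollary \ref{sparse},
\begin{equation}\label{S3}
|\mathcal S_3| \ll_E x^{\frac5{16}-\varepsilon}\cdot x^{\frac{11}{16}} = x^{1-\varepsilon}.
\end{equation}

Now let $p \in \mathcal S\setminus(\mathcal S_1\cup\mathcal S_2\cup\mathcal S_3)$. By the definitions of $\mathcal S$, $\mathcal S_1$, and $\mathcal S_2$, every prime $\ell$ with $\ell^k \mid n_p$ exceeds $y_2$.
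\begin{itemize}
\item If $k=3$, there is no such prime, because $n_p \notin \mathcal N$. So $n_p$ is cube-free.
\item If $k=2$, the condition $n_p \notin \mathcal N$ shows that there is at most one such prime $\ell$ and that $\ell^3 \nmid n_p$. So either $n_p$ or $n_p/\ell$ is squarefree, and $p$ is counted by $\pi_E^*(x)$.
\end{itemize}

By (\ref{S1})--(\ref{S3}), the lower limit that we wish to bound is at least
$$
c_k(z)\left(1-\log\frac{\frac3{16}+\varepsilon}{\frac16-\varepsilon}\right) - O_{E,\varepsilon}\left(z^{-\frac12}\right).
$$
Letting first $z \to \infty$, using (\ref{cz}), and then $\varepsilon \to 0$, we obtain $\kappa\,C_{E,k}$. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $c$ be the proportion of elements $g \in G(m_E^3)$ such that $\det(I-g) \not\equiv 0 \pmod{\ell^3}$ for all $\ell \mid m_E$. By (\ref{product}) and (\ref{cz}),
$$
C_{E,3} = c\prod_{\ell \nmid m_E}\left(1-\delta(\ell^3)\right).
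$$
The product converges absolutely by (\ref{delta}). Each of its factors is positive, because $\ell$ is odd, $-I \in G(\ell^3)$, and $\det(2I) = 4$.

If $n_p$ is cube-free for some $p \nmid m_EN_E$, then (\ref{order}) shows that $\sigma_p$ is one of the elements counted by $c$. Hence $C_{E,3} > 0$, and Theorem \ref{thm2} completes the proof. \qed

\section{Final remarks}

The proofs isolate what is missing for the two remaining exponents. Fix a small $\varepsilon > 0$. Under GRH, formula (\ref{conj}) for $k=3$ would follow from
$$
\#\left\{p \leq x : \ell^3 \mid n_p \text{ for some prime } \ell \in \left(x^{\frac16-\varepsilon},x^{\frac3{16}+\varepsilon}\right]\right\} = o(\pi(x)).
$$
For $k=2$, it would follow from
$$
\#\left\{p \leq x : \ell^2 \mid n_p \text{ for some prime } \ell \in \left(x^{\frac16-\varepsilon},x^{\frac38+\varepsilon}\right]\right\} = o(\pi(x)).
$$
We have not been able to prove either estimate.

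More generally, a bound $|\mathcal W(x)| \ll x^{1+\theta}$ disposes of all $\ell > x^{\theta/(k-1)+\varepsilon}$. Proposition \ref{twins} provides $\theta = 3/8$. Any $\theta < 1/3$ would give (\ref{conj}) for cubes, and any $\theta < 1/6$ would give it for squares.

{\small
\begin{thebibliography}{AkDaHaTh13}

\bibitem[AkDaHaTh13]{AkDaHaTh13}
S. Akhtari, C. David, H. Hahn, and L. Thompson,
\emph{Distribution of squarefree values of sequences associated with elliptic curves},
Women in Numbers 2, Contemp. Math. 606, Amer. Math. Soc., 2013, 171--188.

\bibitem[ChKu12]{ChKu12}
Y.-M.J. Chen and Y.-L. Kuan,
\emph{On the distribution of torsion points modulo primes},
Bull. Aust. Math. Soc. 86 (2012), 339--347.

\bibitem[Co02]{Co02}
A.C. Cojocaru,
\emph{Cyclicity of elliptic curves modulo $p$},
Ph.D. thesis, Queen's University, 2002.

\bibitem[Co08]{Co08}
A.C. Cojocaru,
\emph{Square-free orders for CM elliptic curves modulo $p$},
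Math. Ann. 342 (2008), 587--615.

\bibitem[CoWa22]{CoWa22}
A.C. Cojocaru and T. Wang,
\emph{Bounds for the distribution of the Frobenius traces associated to products of non-CM elliptic curves},
arXiv preprint, 2022.

\bibitem[DaWu12]{DaWu12}
C. David and J. Wu,
\emph{Almost prime values of the order of elliptic curves over finite fields},
Forum Math. 24 (2012), 99--119.

\bibitem[ERH26]{ERH26}
\emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications},
preprint, arXiv:2612.28560, 2026.

\bibitem[Ga70]{Ga70}
P.X. Gallagher,
\emph{A large sieve density estimate near $\sigma=1$},
Invent. Math. 11 (1970), 329--339.

\bibitem[Ge08]{Ge08}
E.-U. Gekeler,
\emph{Statistics about elliptic curves over finite prime fields},
Manuscripta Math. 127 (2008), 55--67.

\bibitem[Ko06]{Ko06}
E. Kowalski,
\emph{Analytic problems for elliptic curves},
J. Ramanujan Math. Soc. 21 (2006), 19--114.

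\bibitem[LaOd77]{LaOd77}
J.C. Lagarias and A.M. Odlyzko,
\emph{Effective versions of the Chebotarev density theorem},
Algebraic Number Fields (A. Fr\"ohlich, ed.), Academic Press, 1977, 409--464.

\bibitem[MuMuSa88]{MuMuSa88}
M.R. Murty, V.K. Murty, and N. Saradha,
\emph{Modular forms and the Chebotarev density theorem},
Amer. J. Math. 110 (1988), 253--281.

\bibitem[Se72]{Se72}
J-P. Serre,
\emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques},
Invent. Math. 15 (1972), 259--331.

\bibitem[Se81]{Se81}
J-P. Serre,
\emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev},
Publ. Math. IH\'ES 54 (1981), 123--201.

\end{thebibliography}
}

\end{document}
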